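\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\overline{S}}

\begin{document}

\title{The speed-up through storage for quickest flows with $k$ commodities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Storing flow at intermediate nodes can shorten the time horizon of a multi-commodity flow over time by a factor of at most~$2$ (Fleischer and Skutella, 2002). Gro\ss{} and Skutella (2015) approach this factor with a growing number of commodities. We determine the worst-case speed-up for $k$ commodities up to an exponentially small term: it is $2-1/k+O(e^{-k/250})$. The lower bound $2-1/k$ holds for every~$k$, even in acyclic networks. The upper bound shows that, for every fixed number of commodities, the factor~$2$ can be improved.
\end{abstract}

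\section{Introduction}

Flows over time describe the movement of vehicles, goods or data through a network whose arcs take time to traverse. When several commodities compete for the same arcs, it can pay to hold one of them back at an intermediate node and let another one pass. This requires parking space or buffers, and one would like to know how much time such storage can save.

For a single commodity it saves nothing, while for arbitrarily many commodities it can save almost half of the time. This leaves open what happens in between. In particular, could two or three commodities already produce the worst case? We show that no fixed number of commodities can, and we find the rate at which the worst case is approached.

\section{Quickest flows with $k$ commodities}

We use the model of~\cite{GS15}; see~\cite{Sk09} for background. A network is a directed graph $G=(V,A)$ with capacities $u_a>0$ and transit times $\tau_a\ge0$. Each commodity $i\in K=\{0,\dots,k-1\}$ has a source $s_i$, a sink $t_i\ne s_i$, and a demand $d_i\ge0$. A \emph{flow over time} with \emph{time horizon}~$T$ consists of integrable functions $f^i_a:\R\to\R_{\ge0}$ that vanish outside $[0,T)$. Here $f_a^i(\xi)$ is the rate at which commodity~$i$ enters arc~$a$ at time~$\xi$. The excess of commodity~$i$ at node~$v$ and time~$\theta$ is
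\[
\operatorname{ex}^i_v(\theta):=\sum_{a=(\cdot,v)}\int_0^{\theta-\tau_a}f^i_a(\xi)\,d\xi-\sum_{a=(v,\cdot)}\int_0^{\theta}f^i_a(\xi)\,d\xi\enspace.
\]
The flow is \emph{feasible} if $\sum_i f^i_a\le u_a$ for all arcs~$a$ and, for all $i\in K$,
\begin{align}
&\operatorname{ex}^i_v(\theta)\ge0\quad\text{for $v\ne s_i$ and $\theta\in[0,T)$,}\label{eq:cons}\\
&\operatorname{ex}^i_{t_i}(T)=d_i=-\operatorname{ex}^i_{s_i}(T),\qquad \operatorname{ex}^i_v(T)=0\quad\text{for $v\ne s_i,t_i$.}\label{eq:dem}
\end{align}
It is a flow \emph{without storage} if equality holds in~\eqref{eq:cons} whenever $v\ne s_i,t_i$. As in~\cite{GS15}, flow is not restricted to simple paths. The \emph{speed-up} of an instance is the infimum of the feasible time horizons without storage, divided by the infimum with storage. Let $\rho_k$ be the supremum of the speed-up over all feasible instances with $k$ commodities and positive total demand. Since zero demands are allowed, $\rho_k$ is non-decreasing in~$k$.

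The work of Ford and Fulkerson~\cite{FF58} gives $\rho_1=1$. Storage is also unnecessary for a single commodity in generalized maximum flows over time~\cite{Chen26}. For several commodities, Fleischer and Skutella~\cite{FS02,FS07} prove $\rho_k\le2$ by averaging a flow over time, and they give an instance with speed-up~$4/3$. Gro\ss{} and Skutella~\cite{GS15} prove $\rho_k\to2$. Their instances are directed cycles and show $\rho_k\ge(2k-2)/(k+1)$; the perturbation of demands discussed at the end of their paper improves this to $2-2/k$. To our knowledge, the best bounds for general~$k$ have thus been $2-2/k\le\rho_k\le2$, and no upper bound below~$2$ was known for any $k\ge2$.

We improve both bounds. Section~\ref{sec:lower} shows $\rho_k\ge2-1/k$ for all~$k$. Section~\ref{sec:upper}, which contains the main work, shows $\rho_k\le2-1/k+7e^{-k/250}$ for $k\ge10^4$.

\section{Acyclic instances with speed-up close to $2-1/k$}\label{sec:lower}

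Our instances are derived from the roundabout of~\cite{GS15}. We unroll it into a long one-way road on which each commodity has many entries and exits. We also separate the bottlenecks of the road from the stretches that take time, so that flow can pass $k$ bottlenecks in only $k-1$ time units.

Let $m\ge1$ be an integer and $n:=km+k-1$. The road consists of \emph{bottlenecks} $b_j=(v_j,v'_j)$, $j=0,\dots,n-1$, with transit time~$0$, joined by arcs $(v'_j,v_{j+1})$ with transit time~$1$. For $j=0,\dots,km-1$ there are arcs $(s_{j\bmod k},v_j)$ and $(v'_{j+k-1},t_{j\bmod k})$ with transit time~$0$. All capacities are~$1$ and all demands are $m+1$. The network is acyclic.

\begin{lemma}\label{lem:with}
With storage, time horizon $k(1+1/m)$ is feasible.
\end{lemma}

\begin{proof}
Let $z:=1+1/m$. For $j=0,\dots,km-1$, send a batch of $z$ units of commodity $j\bmod k$ at rate~$1$ through $b_j,\dots,b_{j+k-1}$. The batch starts during $[0,z)$ and waits for $1/m$ time units in front of every bottleneck except its first one. It thus enters $b_{j+r}$, and the next arc of its route, during $[rz,(r+1)z)$. Different batches on the same arc have different values of~$r$, so the capacities are respected. Each commodity delivers $mz=m+1$ units by time~$kz$.\qed
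\end{proof}

The next proof uses the counting argument of~\cite[Lemma~2]{GS15}.

\begin{lemma}\label{lem:without}
Without storage, time horizon $2k-1$ is not feasible.
\end{lemma}

\begin{proof}
An $s_i$-$t_i$-path joins the road at some $v_j$ with $j\equiv i$ and leaves it at some $v'_h$ with $h\ge j$ and $h\equiv i-1\pmod k$. Hence it contains $b_j,\dots,b_{j+k-1}$. Flow that starts on this path at time~$\sigma$ enters $b_{j+r}$ at time $\sigma+r$. If it arrives before time $2k-1$, then $\sigma\in[0,k)$, and so it enters a bottleneck during $[k-1,k)$. The bottlenecks admit only $n$ units in this interval, but the total demand is $k(m+1)=n+1$.\qed
\end{proof}

Letting $m\to\infty$ gives $\rho_k\ge2-1/k$.

\section{Avoiding storage within a factor close to $2-1/k$}\label{sec:upper}

Let $k\ge10^4$ and put
\[
\delta:=1/k,\qquad \alpha:=1-\delta,\qquad H:=1+\alpha=2-1/k,\qquad \eps:=e^{-k/250}.
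\]
We write $|S|$ for the Lebesgue measure and $\Sc$ for the complement of a set $S\subseteq\R$. Null sets are ignored.

We first sketch the idea. Given a flow with storage and time horizon~$1$, we divide the capacity of each arc among the commodities and route them separately within time~$H$. Roughly, a commodity receives $\alpha$ times its average flow rate plus a flat share $\delta^2u_a$. This is affordable because $\alpha+k\delta^2=1$. A flow particle whose path has transit time $1-w$ can now choose its departure from an interval of length $\alpha+w$. If its commodity occupied each arc for only $w$ time units, the flat share is worth $\delta^2/w$ per unit of flow, and the particle finds enough room since
\[
(\alpha+w)(\alpha+\delta^2/w)\ge(\alpha+\delta)^2=1\enspace.
\]
The difficulty is that a commodity can reach an arc along many paths and occupy it for much longer. We will see that a cut must then block arcs at early or late times, when there is capacity to spare.

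\subsection{Particles and cuts}

We need two standard tools and include proofs for the forms used here. A \emph{particle} of commodity~$i$ with time horizon~$T$ is a simple $s_i$-$t_i$-path $a_1,\dots,a_n$ with entry times $\xi_1,\dots,\xi_n$ such that $\xi_1\ge0$, $\xi_{j+1}\ge\xi_j+\tau_{a_j}$, and $\xi_n+\tau_{a_n}\le T$.

\begin{lemma}\label{lem:particles}
Let $f$ be feasible with time horizon~$T$. For each $i\in K$ there is a measure of mass~$d_i$ on the particles of commodity~$i$ under which the entry times into each arc~$a$ have density at most~$f^i_a$.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:dem} over all nodes shows that no flow remains on an arc at time~$T$. At a node $v\ne s_i$, regard arrivals and departures as measures on pairs of an arc and a time. At~$t_i$, add a departure of mass~$d_i$ out of the network at time~$T$. By~\eqref{eq:dem} the two measures have equal mass. By~\eqref{eq:cons}, coupling them in first-in-first-out order pairs each arrival with a departure that is not earlier.

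Let the flow leaving~$s_i$ move on as a Markov chain according to these couplings, until it returns to~$s_i$ or leaves the network. By induction on~$r$, its first $r$ steps together enter each arc~$a$ at rate at most~$f^i_a$. These rates are integrable, so the chain stops almost surely. The mass that stops at~$s_i$ is at most the inflow of~$s_i$. Hence, by~\eqref{eq:dem}, mass at least~$d_i$ leaves the network at~$t_i$. Keep mass~$d_i$ of these trajectories and replace their closed subwalks by waiting.\qed
\end{proof}

An \emph{$s$-$t$-cut} assigns a measurable set $S_v\subseteq\R$ to each node~$v$ such that $S_s=(-\infty,0)$, $S_t\supseteq(-\infty,H)$, and
\[
Y_a:=(S_{v'}-\tau_a)\setminus S_v\subseteq[0,H)\qquad\text{for each arc $a=(v,v')$.}
\]
One may think of $Y_a$ as the times at which $a$ is blocked, and of $S_v$ as times at which $v$ then cannot be reached. Given time-dependent capacities $c_a(\theta)$, the \emph{capacity} of the cut is $\sum_a\int_{Y_a}c_a(\theta)\,d\theta$. The following is a version of the continuous-time max-flow min-cut theorem~\cite{ANP82,Ph90,KNS11}.

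\begin{lemma}\label{lem:cut}
Let $c_a:[0,H)\to\R_{\ge0}$ be bounded and measurable for $a\in A$, and let some $s$-$t$-path have transit time less than~$H$. If every $s$-$t$-cut has capacity at least $d>0$, then $d$ units can be sent from $s$ to~$t$ without storage, within time horizon~$H$ and capacities~$c$.
\end{lemma}

\begin{proof}
Consider the finitely many $s$-$t$-walks~$R$ that have transit time $\tau(R)<H$ and contain no closed subwalk of transit time zero. Choose departure rates $x_R\ge0$ in $L^2[0,H-\tau(R))$ with total integral~$d$. Sending this flow without waiting yields a vector of arc flow rates. Let $Z\subseteq L^2[0,H)^A$ be the set of vectors that dominate such a vector. It is non-empty and convex. It is also closed: for a convergent sequence in~$Z$, the corresponding departure rates are bounded in~$L^2$, and a weak limit point of them satisfies the limiting linear constraints.

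Suppose that $c\notin Z$. Then some $y\in L^2[0,H)^A$ satisfies $\langle y,c\rangle<\inf_{z\in Z}\langle y,z\rangle$, and $y\ge0$ because $Z$ is upward closed. Extend $y$ by zero, and regard $y_a(\theta)$ as the price of entering~$a$ at time~$\theta$. Let $\Lambda$ be the essential infimum of the total price over all the walks~$R$ and their departure times. Concentrating $x$ near this infimum gives $\langle y,c\rangle<d\Lambda$.

Let $\pi_v(\theta)\in[0,\infty]$ be the infimum price of a walk that leaves~$s$ at a non-negative time, never waits, and reaches~$v$ at time~$\theta$. The empty walk is allowed. Then $\pi_t\ge\Lambda$ almost everywhere on $(-\infty,H)$, and $\pi_{v'}(\theta+\tau_a)\le\pi_v(\theta)+y_a(\theta)$ for $a=(v,v')$. For each $\lambda\in[0,\Lambda)$, the sets $S_v=\{\theta:\pi_v(\theta)>\lambda\}$ therefore form a cut. The values~$\lambda$ for which $\theta\in Y_a$ have measure at most $y_a(\theta)$. So these cuts have average capacity at most $\langle y,c\rangle/\Lambda<d$, a contradiction.\qed
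\end{proof}

\subsection{Dividing the capacities}

Consider a feasible flow with storage, and choose the unit of time so that its time horizon is $1-3\eps$. Apply Lemma~\ref{lem:particles}, and divide all entry times and all masses by $1-3\eps$ (compare~\cite[Lemma~4.8]{FS07}). We obtain measures $\mu^i$ of mass $d_i/(1-3\eps)$ on particles with time horizon~$1$. The densities $h^i_a$ of their entry times satisfy $\sum_ih^i_a\le u_a$.

From now on, $\xi\in[0,1]$ denotes a time of these particles, and $\theta$ denotes a time in the flow to be constructed. Call $\theta$ \emph{early} if $\theta<0.9$ and \emph{late} if $\theta>H-0.9=\alpha+0.1$. With $\eta:=0.02$, define
\begin{align*}
\kappa_0(\theta,\xi)&:=\begin{cases}\alpha&\text{if $-\eta\le\theta-\xi\le\alpha+\eta$,}\\ \alpha/2&\text{otherwise,}\end{cases}\\
\kappa_1(\theta,\xi)&:=\begin{cases}1&\text{if $\theta$ is early or late,}\\0&\text{otherwise,}\end{cases}\\
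\kappa_2(\theta,\xi)&:=\begin{cases}1/(|\theta-\xi|+\eps)&\text{if $\theta$ is early,}\\ 1/(|\theta-\xi-\alpha|+\eps)&\text{if $\theta$ is late,}\\0&\text{otherwise.}\end{cases}
\end{align*}
Let $\kappa:=\kappa_0+\kappa_1/50+2\delta\kappa_2$. Commodity~$i$ receives the capacities
\begin{equation}\label{eq:share}
c^i_a(\theta):=\int_0^1\kappa(\theta,\xi)\,h^i_a(\xi)\,d\xi+\delta^2u_a\qquad\text{for $a\in A$, $\theta\in[0,H)$.}
\end{equation}

\begin{lemma}\label{lem:share}
For all $a\in A$ and $\theta\in[0,H)$, we have $\sum_ic^i_a(\theta)\le u_a$.
\end{lemma}

\begin{proof}
As $\alpha+k\delta^2=1$, it suffices to show $\int_0^1\kappa(\theta,\xi)\,d\xi\le\alpha$. This is clear if $\theta$ is neither early nor late. For early~$\theta$ we have $\kappa_0=\alpha/2$ when $\xi>0.92$, and for late~$\theta$ we have $\kappa_0=\alpha/2$ when $\xi<0.08$. In both cases $\kappa_0$ contributes at most $\alpha-0.04\alpha\le\alpha-0.039$. The term $\kappa_1/50$ contributes $0.02$. The term $2\delta\kappa_2$ contributes at most $4\delta\ln(1+1/\eps)\le4\delta(k/250+1)\le0.017$.\qed
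\end{proof}

\subsection{Bounding the capacity of a cut}

Fix a commodity with positive demand, drop its index~$i$, and fix an $s$-$t$-cut. Our goal is to show that the cut has capacity at least~$d$ with respect to~\eqref{eq:share}. We do so by distributing the capacity among the particles.

A \emph{gate} is a pair $g=(a,\theta)$ with $\theta\in Y_a$. It is early or late if $\theta$ is, and sets of gates are measured by Lebesgue measure on each~$Y_a$. If $v$ is the tail of~$a$, the \emph{state} of~$g$ is
\[
S(g):=S_v\cup\bigl(Y_a\cap(-\infty,\theta)\bigr)\enspace.
\]

Consider a particle with arcs $a_1,\dots,a_n$ and entry times $\xi_1,\dots,\xi_n$. Let
\[
\ell_j:=\sum_{r<j}\tau_{a_r},\qquad \omega_j:=\xi_j-\ell_j,\qquad w:=1-\sum_{r\le n}\tau_{a_r}\enspace.
\]
Thus $\omega_j$ is the time it has waited before entering~$a_j$, and $0\le\omega_1\le\dots\le\omega_n\le w$. The \emph{gates of the particle} are all gates $(a_j,\theta)$ on its arcs, ordered first by~$j$ and then by~$\theta$. Such a gate~$g$ has the \emph{label} $\theta-\ell_j$ and the \emph{shifted state} $F(g):=S(g)-\ell_j$. Labels and shifted states depend on the particle, but states do not.

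For each arc $a=(v,v')$ we have $S_{v'}-\tau_a\subseteq S_v\cup Y_a$. Along the path, a point can therefore join the shifted state only as the label of a gate. The shifted set at the source is $(-\infty,0)$, and the shifted set $S_t-(1-w)$ at the sink contains $(-\infty,\alpha+w)$. Hence every point of $[0,\alpha+w)$ is a label. Moreover, the following hold for each gate~$g$ on~$a_j$.
\begin{itemize}
\item[(G1)] If $\theta\in S(g)$ and $\theta\ge\ell_j$, then $\theta-\ell_j$ is the label of a gate before~$g$. The time of that gate is at most~$\theta$.
\item[(G2)] If $\theta\notin S(g)$ and $\theta<\ell_j+\alpha+w$, then $\theta-\ell_j$ is the label of $g$ or of a gate after~$g$. The time of that gate is at least~$\theta$.
\item[(G3)] If $g'$ comes after~$g$, then the gates between them have measure at least $|F(g')\setminus F(g)|$.
\end{itemize}
Let $E$ and $L$ be the measures of the particle's early and late gates, respectively. By (G1) and (G2), the state~$S$ of any gate on~$a_j$ satisfies
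\begin{equation}\label{eq:EL}
|S\cap[\ell_j,0.9)|\le E,\qquad |\Sc\cap(\alpha+0.1,\ \ell_j+\alpha+w)|\le L\enspace.
\end{equation}

This setting is symmetric under \emph{time reversal}: read the gates in reverse order, and replace $\theta$, $\xi$, $\omega_j$, $\ell_j$, $S$ by $H-\theta$, $1-\xi$, $w-\omega_j$, $1-w-\ell_j$, $H-\Sc$. This preserves $\kappa_0,\kappa_1,\kappa_2$, and exchanges early with late and (G1) with (G2).

For $r=0,1,2$, let $\Phi_r:=\sum_j\int_{Y_{a_j}}\kappa_r(\theta,\xi_j)\,d\theta$, so that $\Phi_1=E+L$. The \emph{toll} of the particle is $\Phi:=\Phi_0+\Phi_1/50+2\delta\Phi_2$. By~\eqref{eq:share}, the capacity of the cut equals
\begin{equation}\label{eq:cap}
\int\Phi\,d\mu+\delta^2\sum_{a\in A}u_a|Y_a|\enspace.
\end{equation}
Call a particle \emph{critical} if $\Phi<1$. The second term of~\eqref{eq:cap} will compensate for the critical particles.

\begin{lemma}\label{lem:critical}
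Every particle has $\Phi_0\ge\alpha^2$. A critical particle has $w\le3\delta$, $\Phi_1\le100\delta$, and $\Phi_2<1$. If it enters an arc at time~$\xi$ and $S$ is the state of a gate on this arc, then
\begin{equation}\label{eq:five}
|\Sc\cap(-\infty,\xi)|\le5\delta,\qquad|S\cap[\xi+\alpha,\infty)|\le5\delta\enspace.
\end{equation}
On an arc that has a gate, the entry times of critical particles differ by at most~$105\delta$.
\end{lemma}

\begin{proof}
A gate $(a_j,\theta)$ with label~$\sigma$ has $\theta-\xi_j=\sigma-\omega_j$. So it has $\kappa_0=\alpha$ whenever $\sigma\in[w-\eta,\alpha+\eta]$. If $w\le\eta$, the labels in $[0,\alpha+w)$ thus contribute at least $\alpha(\alpha+w)$ to~$\Phi_0$. If $w>\eta$, they contribute at least $\frac\alpha2(\alpha+w)+\frac\alpha2(\alpha+2\eta-w)=\alpha(\alpha+\eta)$. Writing $X$ for the measure of the labels outside $[0,\alpha+w)$, we get
\[
\Phi_0\ge\alpha^2+\alpha\min\{w,\eta\}+\alpha X/2\enspace.
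\]
Since $1-\alpha^2<2\delta$, a critical particle has $w\le3\delta$, $w+X\le5\delta$, $\Phi_1\le100\delta$, and $\Phi_2<1$. By (G2), the points of $\Sc\cap(-\infty,\xi)$ yield labels below~$w$. By (G1), the points of $S\cap[\xi+\alpha,\infty)$ yield labels that are at least~$\alpha$. Each of these two label sets has measure at most $w+X$, which proves~\eqref{eq:five}.

Now let two critical particles enter the arc at times $\xi<\xi'$. By time reversal we may assume $\xi\le1/2$. The interval $[\xi,\min\{\xi',0.9\})$ meets $S$ in measure at most $100\delta$, by~\eqref{eq:EL} for the first particle. It meets $\Sc$ in measure at most $5\delta$, by~\eqref{eq:five} for the second. As $105\delta<0.4$, it follows that $\xi'-\xi\le105\delta$.\qed
\end{proof}

We need a much sharper bound on how long the critical particles occupy an arc. To obtain it, we give each critical particle the \emph{weight} $q:=1-\Phi_2\in(0,1]$ and every other particle the weight $q:=0$. Let $u_a\varphi_a(\xi)$ be the density of the entry times into~$a$ under the measure $q\,d\mu$, and put
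\[
N_a(\xi):=\int_0^\xi\varphi_a,\qquad N'_a(\xi):=\int_\xi^1\varphi_a,\qquad M_a:=\int_0^1\varphi_a\enspace.
\]
The function $\kappa_2$ was chosen to make the next lemma work.

\begin{lemma}\label{lem:rank}
Let a critical particle enter arc~$a$ at time~$\xi$, and let $S$ be the state of a gate on~$a$. Then
\begin{align*}
N_a(\xi)&\le\eps+|\Sc\cap[\xi-108\delta,\ \xi]|&&\text{if $\xi\le0.9$,}\\
N'_a(\xi)&\le\eps+|S\cap[\xi+\alpha,\ \xi+\alpha+108\delta]|&&\text{if $\xi\ge0.1$.}
\end{align*}
\end{lemma}

\begin{proof}
By time reversal, it suffices to prove the first bound. For $x\in[\xi-108\delta,\xi]$, define the continuous functions
\[
P(x):=\eps+|\Sc\cap[\xi-108\delta,x]|,\qquad J(x):=\int_{S\cap[x,\xi]}\frac{d\theta}{\theta-x+P(x)}\enspace.
\]
We have to show $N_a(\xi)\le P(\xi)$.

We first claim that any critical particle entering~$a$ at a time $x\le\xi$ has weight $q\le1-J(x)$. Let $\omega$ be the time it has waited so far. By Lemma~\ref{lem:critical}, $x-\omega\ge\xi-108\delta$. By (G1), each $\theta\in S\cap[x-\omega,\xi)$ yields the label $\sigma=\theta-x+\omega\ge0$ of an early gate on~$a$ or on a preceding arc. At that gate, $\kappa_2=1/(|\sigma-\omega'|+\eps)$ for some $\omega'\in[0,\omega]$, which is at least $1/(\max\{\sigma,\omega\}+\eps)$. Hence
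\[
\Phi_2\ge\frac{|S\cap[x-\omega,x]|}{\omega+\eps}+\int_{S\cap[x,\xi]}\frac{d\theta}{\theta-x+\omega+\eps}\enspace.
\]
Let $\lambda:=\min\{1,P(x)/(\omega+\eps)\}$. The first term is at least $1-\lambda$, because $|S\cap[x-\omega,x]|\ge\omega+\eps-P(x)$. The second term is at least $\lambda J(x)$. Thus $0<q\le\lambda(1-J(x))$. This shows $J(x)<1$ and proves the claim.

Let $x_0$ be the infimum of the entry times of critical particles into~$a$. Then $\xi-105\delta\le x_0\le\xi$, and $J(x_0)\le1$ by continuity. For $x\in[x_0,\xi]$ we have $P(x)\le P(x_0)+x-x_0$ and therefore
\[
J(x)\ge J_0(x):=\int_{S\cap[x,\xi]}\frac{d\theta}{\theta-x_0+P(x_0)}\enspace.
\]
Also $J_0(x)\le J(x_0)\le1$. The claim and $h_a\le u_a$ now give $\varphi_a\le1-J_0$ on $[x_0,\xi]$. By Fubini's theorem,
\begin{align*}
N_a(\xi)&\le\xi-x_0-\int_{S\cap[x_0,\xi]}\frac{\theta-x_0}{\theta-x_0+P(x_0)}\,d\theta\\
&=|\Sc\cap[x_0,\xi]|+P(x_0)J(x_0)\ \le\ P(\xi)\enspace,
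\end{align*}
as required.\qed
\end{proof}

We distinguish three types of gates on the arcs used by critical particles. A gate with state~$S$ is \emph{opening} if $|S\cap[0.9,\infty)|<1/4$, it is \emph{closing} if $|\Sc\cap(-\infty,\alpha+0.1]|<1/4$, and it is \emph{central} otherwise. The type does not depend on the particle, and time reversal exchanges opening and closing gates. By the next lemma, no gate is both.

\begin{lemma}\label{lem:types}
A critical particle enters the arcs of its opening gates before time $0.36$, those of its closing gates after time $0.64$, and those of its central gates during $[0.1,0.9]$. Its opening gates have measure at least $1/4$, and so do its closing gates.
\end{lemma}

\begin{proof}
Consider a gate on~$a_j$ with state~$S$. From~\eqref{eq:EL} and $L\le100\delta\le0.01$, we get
\begin{equation}\label{eq:progress}
|S\cap(\alpha+0.1,\infty)|\ge\xi_j-0.11\enspace.
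\end{equation}
So $\xi_j<0.36$ if the gate is opening. Conversely, if $\xi_j<0.1$, then~\eqref{eq:five} gives $|S\cap[0.9,\infty)|\le0.2+5\delta<1/4$, and the gate is opening.

Suppose that the gates before the given one have measure less than $1/4$. Then $|S\cap[\ell_j,\infty)|<1/4$ by (G1). As $\ell_j\le1<\alpha+0.1$, inequality~\eqref{eq:progress} yields $\ell_j\le\xi_j<0.36$, and so the gate is opening. All gates of the particle together have measure at least~$\alpha$. Hence its opening gates have measure at least $1/4$. The remaining statements follow by time reversal.\qed
\end{proof}

Each gate $g$ on an arc~$a$ now pays a \emph{bonus} to the critical particles on~$a$. The rate for a particle with entry time~$\xi$ is
\[
\nu_g(\xi):=\begin{cases}
2\max\{\delta-N_a(\xi),0\}&\text{if $g$ is opening,}\\
\delta^2/M_a&\text{if $g$ is central,}\\
2\max\{\delta-N'_a(\xi),0\}&\text{if $g$ is closing.}
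\end{cases}
\]
Critical particles that use an arc with $M_a=0$ form a null set, and we disregard them. In all three cases, $\int_0^1\nu_g\varphi_a\,d\xi\le\delta^2$. Let $\Psi:=\sum_j\int_{Y_{a_j}}\nu_{(a_j,\theta)}(\xi_j)\,d\theta$ be the total bonus of a critical particle, and let $\Psi:=0$ for all other particles. Then
\begin{equation}\label{eq:budget}
\int q\Psi\,d\mu\le\delta^2\sum_{a\in A}u_a|Y_a|\enspace.
\end{equation}

\begin{lemma}\label{lem:bonus}
A critical particle satisfies $\Phi_0+\Phi_1/50+\Psi\ge1-3\eps$.
\end{lemma}

\begin{proof}
Let $X^-$ and $X^+$ be the measures of its labels in $[w-\eta,0)$ and in $[\alpha+w,\alpha+\eta]$, respectively. Put
\[
D:=X^-+w+X^++2\eps,\qquad p_j:=X^-+\omega_j+\eps\enspace.
\]
All gates with labels in $[w-\eta,\alpha+\eta]$ have $\kappa_0=\alpha$, so
\begin{equation}\label{eq:base}
\Phi_0\ge\alpha(\alpha+D-2\eps)\enspace.
\end{equation}
Apply Lemma~\ref{lem:rank} to a gate on~$a_j$, and note that $w+108\delta\le111\delta<\eta$. By (G2) and (G1), the two sets in that lemma yield labels in $[w-\eta,\omega_j]$ and in $[\alpha+\omega_j,\alpha+\eta]$, respectively. Hence
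\begin{equation}\label{eq:ranks}
N_{a_j}(\xi_j)\le p_j\ \text{ if $\xi_j\le0.9$,}\qquad N'_{a_j}(\xi_j)\le D-p_j\ \text{ if $\xi_j\ge0.1$.}
\end{equation}

\emph{Opening and closing gates.} By Lemma~\ref{lem:types}, all opening gates precede all closing gates. Let $p$ be the largest $p_j$ over the arcs with an opening gate. Since $p_j$ is non-decreasing in~$j$, \eqref{eq:ranks} shows that opening gates pay at rate at least $2\max\{\delta-p,0\}$, and closing gates at rate at least $2\max\{\delta-D+p,0\}$. Both types have measure at least $1/4$. Together they pay at least
\begin{equation}\label{eq:outer}
(2\delta-D)/2\enspace.
\end{equation}

\emph{Central gates.} Define the \emph{position} of a gate as the measure of the particle's gates before it. Let $x_1$ be the supremum of the positions of opening gates, and let $x_2\ge x_1$ be the infimum of the positions of closing gates. Consider an opening gate~$g_1$ and a closing gate~$g_2$. By~\eqref{eq:EL},
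\[
|F(g_1)\cap[0,\infty)|\le\tfrac14+E,\qquad|\overline{F(g_2)}\cap(-\infty,\alpha+w)|\le\tfrac14+L\enspace.
\]
Let $g$ be a gate between them, possibly $g_1$ itself, with state~$S$ and on arc~$a_j$. By (G3), the positions of $g_1$ and $g_2$ differ by at least
\begin{align*}
&|F(g)\setminus F(g_1)|+|F(g_2)\setminus F(g)|\\
&\qquad\ge|F(g)\cap[0,\infty)|+|\overline{F(g)}\cap(-\infty,\alpha+w)|-\tfrac12-\Phi_1\\
&\qquad\ge|S\cap[\xi_j,\infty)|+|\Sc\cap(-\infty,\xi_j+\alpha)|-\tfrac12-\Phi_1\\
&\qquad=\alpha-\tfrac12-\Phi_1+|\Sc\cap(-\infty,\xi_j)|+|S\cap[\xi_j+\alpha,\infty)|\enspace.
\end{align*}
Put $\zeta:=\alpha-\frac12-\Phi_1-2\eps$, which is positive. The choice $g=g_1$ shows $x_2-x_1\ge\zeta>0$.

Now fix a gate $g$ with position in $(x_1,x_2)$. It is central, so $\xi_j\in[0.1,0.9]$, and both parts of Lemma~\ref{lem:rank} and of~\eqref{eq:ranks} apply. The estimate above holds for all $g_1$ and~$g_2$, so Lemma~\ref{lem:rank} gives $x_2-x_1\ge\zeta+M_{a_j}$. From~\eqref{eq:ranks} we get $M_{a_j}\le D$. Therefore $g$ pays at rate
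\[
\frac{\delta^2}{M_{a_j}}\ge\frac{\delta^2}{x_2-x_1}\Bigl(1+\frac{\zeta}{M_{a_j}}\Bigr)\ge\frac{\delta^2}{x_2-x_1}\Bigl(1+\frac\zeta D\Bigr)\enspace.
\]
These gates have measure $x_2-x_1$. As $\delta^2/D\ge2\delta-D$, they pay at least $\delta^2+\zeta(2\delta-D)$ in total. Adding~\eqref{eq:outer} yields
\[
\Psi\ge\delta^2+(\alpha-\Phi_1-2\eps)(2\delta-D)\ge\delta^2+\alpha(2\delta-D)-2\delta(\Phi_1+2\eps)\enspace.
\]
When we add~\eqref{eq:base}, the terms containing $D$ cancel, and we obtain
\[
\Phi_0+\Psi\ge(\alpha+\delta)^2-2(1+\delta)\eps-2\delta\Phi_1\ge1-3\eps-\Phi_1/50\enspace.
\]
This is the claimed inequality.\qed
\end{proof}

\begin{lemma}\label{lem:capacity}
The cut has capacity at least~$d$.
\end{lemma}

\begin{proof}
For a critical particle, $\Phi_2=1-q$ and thus
\[
\Phi+q\Psi=q\,(\Phi_0+\Phi_1/50+\Psi)+(1-q)(\Phi_0+\Phi_1/50+2\delta)\ge1-3\eps\enspace,
\]
by Lemma~\ref{lem:bonus} and because $\Phi_0+2\delta\ge\alpha^2+2\delta\ge1$. All other particles have $\Phi\ge1$. By~\eqref{eq:cap} and~\eqref{eq:budget}, the capacity of the cut is at least $\int(\Phi+q\Psi)\,d\mu$. This is at least~$d$, since $\mu$ has mass $d/(1-3\eps)$.\qed
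\end{proof}

\section{The worst-case speed-up}

Combining the two preceding sections gives our main result.

\begin{theorem}\label{thm:main}
For every $k\ge1$, the worst-case speed-up through storage with $k$ commodities satisfies
\[
2-\frac1k\ \le\ \rho_k\ <\ 2-\frac1{k+10^4}\enspace.
\]
For $k\ge10^4$, it satisfies
\[
2-\frac1k\ \le\ \rho_k\ \le\ 2-\frac1k+7e^{-k/250}\enspace.
\]
The same bounds hold if only acyclic networks are considered.
\end{theorem}

\begin{proof}
The lower bound follows from Lemmas~\ref{lem:with} and~\ref{lem:without}. Let $k\ge10^4$. In Section~\ref{sec:upper} we started from an arbitrary feasible flow, with its time horizon normalized to $1-3\eps$. By Lemmas~\ref{lem:cut} and~\ref{lem:capacity}, each commodity~$i$ can send its demand without storage within time horizon~$H$ and capacities~$c^i$. By Lemma~\ref{lem:share}, these flows together are feasible. Hence $\rho_k\le H/(1-3\eps)\le2-1/k+7\eps$.

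For $k\ge10^4$ we have $7e^{-k/250}<1/(k(k+1))$, and so $\rho_k<2-1/(k+1)$. For smaller~$k$, monotonicity gives $\rho_k\le\rho_{10^4}<2-1/(1+10^4)\le2-1/(k+10^4)$.\qed
\end{proof}

In particular, for every integer $n>10^4$, the smallest number of commodities with which the speed-up can approach $2-1/n$ is exactly~$n$. We have not optimized the constants, and for small~$k$ our upper bound is only slightly below~$2$. We conjecture that $\rho_k=2-1/k$ for all~$k$, but our proof does not remove the error term.

For a related quantity, the value $2-1/k$ is exact for every~$k$. Gro\ss{} and Skutella~\cite{GS15} observe that, without storage, an arbitrarily small increase in demand can make the optimal time horizon jump from $k$ to more than $2k-2$. We determine the largest possible jump.

\begin{proposition}
Suppose that $k$ demands $d_i$ can be sent without storage within time horizon~$T$, and let $T'>(2-1/k)T$. Then, for some $\gamma>0$, the demands $(1+\gamma)d_i$ can be sent without storage within time horizon~$T'$. For every~$k$, the factor $2-1/k$ is best possible.
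\end{proposition}

\begin{proof}
Let $T=1$ and disregard zero demands. Let $L_i<1$ be the shortest transit time from $s_i$ to~$t_i$. Call commodity~$i$ \emph{short} if $L_i<1-1/k$, and \emph{long} otherwise. After time~$1$ the network is empty, so the given flow can be extended to deliver more than~$d_i$ by time~$T'$ for every short commodity.

By~\cite{FF58}, the largest amount that commodity~$i$ alone can send within a given time horizon is attained without storage and is a convex function of the horizon. This function vanishes at~$L_i$ and is at least $d_i$ at~$1$. With a fraction $1/k$ of all capacities, a long commodity can thus send at least $d_i(T'-L_i)/(k(1-L_i))>d_i$ by time~$T'$. This gives a second flow without storage. A convex combination of the two flows, with a small positive weight on the second, exceeds all demands.

For tightness, arrange $k$ bottlenecks as in Section~\ref{sec:lower} on a cycle, with $s_i=v_i$ and $t_i=v'_{(i-1)\bmod k}$. Unit demands can be sent within time horizon~$k$ by starting all commodities during $[0,1)$. By the argument of Lemma~\ref{lem:without}, at most $k$ units in total can be sent without storage within time horizon $2k-1$.\qed
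\end{proof}

\end{document}
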